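\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\vep}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Ptop}{P_{\operatorname{top}}}

\begin{document}

\title[Equilibrium states for non-uniformly expanding maps]
{A short proof of existence, finitude and uniqueness of equilibrium
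states for non-uniformly expanding maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of a theorem of Varandas and Viana on
non-uniformly expanding local homeomorphisms and H\"older potentials
of moderate oscillation: equilibrium states exist, finitely many of
them are ergodic, and a topologically mixing map has only one, which
is exact. The proof rests on two inequalities for the transfer
operator. It needs no hyperbolic times, conformal measures, inducing
schemes or specification, and it puts no restriction on the H\"older
constant of the potential.
\end{abstract}

\maketitle

\section{Introduction}

A transitive uniformly expanding map has exactly one equilibrium state
for each H\"older potential. This goes back to Sinai, Ruelle and Bowen
(see \cite{Bo75}). Alves, Bonatti, Viana~\cite{ABV00} introduced a
class of maps that expand outside some region and may contract
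slightly inside it. Equilibrium states for such maps were studied by
Oliveira~\cite{Ol03} and Oliveira, Viana~\cite{OV08} with the help of
a Markov partition. Varandas, Viana~\cite[Theorem~A]{VV} dispensed
with the partition. For H\"older potentials whose oscillation is below
an explicit bound, they proved that ergodic equilibrium states exist
and are finite in number, and that in the topologically mixing case
there is a single one, which is exact.

Their proof has four stages. It builds a conformal measure with a
Gibbs property at hyperbolic times, constructs absolutely continuous
invariant measures, estimates the pressure of two non-compact sets,
and shows that every equilibrium state is absolutely continuous by
means of unstable leaves and measurable partitions in the natural
extension.

Other approaches are known. Arbieto, Matheus~\cite{AM}, assuming a
Markov partition, and Castro, Varandas~\cite{CV13} obtain invariant
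cones of H\"older functions from estimates of Lasota--Yorke type; see
also \cite{ASR} and, for circle maps, \cite{BF}. The argument of
\cite{CV13} is the closest to ours. It is carried out on a connected
manifold, requires the H\"older constant of the potential to be small,
and quotes the conformal measure and the pressure estimates from
\cite{VV}. Ramos, Viana~\cite{RV17} extend the transfer operator
method to hyperbolic potentials. Alves, Oliveira, Santana~\cite{AOS}
and Pinheiro, Varandas~\cite{PV} use inducing schemes and the theory
of countable Markov shifts. Fisher, Oliveira~\cite{FO} treat the
mixing case by applying the uniqueness theorem of Climenhaga,
Thompson~\cite{CT16} to the natural extension. These last four papers
reach systems or potentials that are not considered here.

In this paper we prove the whole of \cite[Theorem~A]{VV} directly.
Besides textbook ergodic theory and the Arzel\`a--Ascoli theorem, we
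use only Katok's formula for the entropy. We also recover, in a few
more lines, the Gibbs property in the mixing case. The stability
results of \cite{VV} are not discussed.

The strategy is as follows. Normalize the pressure to be zero, and let
$\cL$ be the transfer operator. A count of preimages shows that
ergodic measures which nearly attain the pressure have a common
generating partition. This gives existence, and it shows that every
ergodic equilibrium state $\mu$ satisfies
\[
\int\log\frac{\cL u}{u}\,d\mu\ge 0\qquad\text{for positive functions }u .
\]
The same count gives, for one iterate $N$ and a small exponent $\al$,
\[
|\cL^N u|_\al\le \tfrac12|u|_\al+C\|u\| .
\]
Since $N$ is fixed and the size of $C$ is irrelevant, no control of
distortion along long orbits is needed. The key point is that both
inequalities persist, with the same constants, on every closed set $X$
with $f^{-1}(X)\subset X$, and that the zero set of a non-negative
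eigenfunction is again such a set. If $X$ carries $k$ ergodic
equilibrium states, we find an eigenfunction on $X$ whose zero set
carries $k-1$ of them. Its maximum lies at a definite distance $r$
from its zeros. By induction $X$ contains $k$ points that are $r$
apart, and so $k$ is bounded.

Several ingredients are borrowed. The count of itineraries and the
semicontinuity argument for existence come from \cite{Ol03,OV08,VV},
and Katok's formula is put to a similar use in \cite{FO}. The
functional $\int\log(\cL u/u)\,d\mu$, and the fact that it detects
stationary measures, are due to Donsker, Varadhan~\cite{DV75}; for its
relation to entropy see Ledrappier~\cite{Le74} and Lopes, Mengue,
Mohr, Souza~\cite{LMMS}. Extracting an eigenfunction from the
resolvent is a classical device for positive operators. The interplay
between harmonic functions and invariant compact sets appears in
Conze, Raugi~\cite{CR90}. The convergence argument in the mixing case
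is the usual one for $g$-measures, as in Walters~\cite{Wa75}. What we
add is the reduction of the theorem to the two inequalities above and
the induction on zero sets.

Section~\ref{s.statements} contains the statements and
Section~\ref{s.prelim} some elementary facts about preimages. The
first inequality is proved in Section~\ref{s.entropy}, together with
existence, and the second in Section~\ref{s.eigen}. The proofs are
completed in Section~\ref{s.proofs}.

\section{Statement of the results}\label{s.statements}

\subsection{Hypotheses}

Let $(M,d)$ be a compact metric space of dimension at most $m$. We
take this to mean that the least number $\kappa(r)$ of closed balls
$B(x,r)$ needed to cover $M$ satisfies
\begin{equation}\label{eq.dim}
\liminf_{r\to0}\frac{\log\kappa(r)}{|\log r|}\le m .
\end{equation}
This is weaker than the covering property through which the dimension
enters in \cite[Lemma~6.2]{VV}. Hausdorff dimension at most $m$ is
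also enough, by Remark~\ref{r.hausdorff}. The Besicovitch property
assumed in \cite{VV} is not needed.

Let $f:M\to M$ be a local homeomorphism with Lipschitz inverse
branches: each $x\in M$ has a neighborhood $U_x$ and a constant $L(x)$
such that
\[
d(y,y')\le L(x)\,d(f(y),f(y'))\qquad\text{for all }y,y'\in U_x .
\]
Put $h(f)=\liminf_n\frac1n\log\min_{x}\#f^{-n}(x)$, and let
$\phi:M\to\R$ be H\"older continuous. The hypotheses of \cite{VV}
involve an open set $\cA\subset M$ and constants $\si>1$, $L\ge1$:
\begin{itemize}
\item[(H1)] $L(x)\le L$ on $\cA$ and $L(x)\le\si^{-1}$ outside $\cA$,
with $L$ close to $1$ in the sense given below;
\item[(H2)] $M$ is covered by sets $P_1,\dots,P_{k_0}$, on each of
which $f$ is injective, and $\cA\subset P_1\cup\dots\cup P_q$ with
$q<e^{h(f)}$;
\item[(P)] $\sup\phi-\inf\phi<h(f)-\log q$.
\end{itemize}
In particular, $f$ is onto. Let $I(\ga,n)$ be the set of words in
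$\{1,\dots,k_0\}^n$ having more than $\ga n$ letters in
$\{1,\dots,q\}$, and let $c_\ga=\limsup_n\frac1n\log\#I(\ga,n)$. As in
\cite[Section~3.1]{VV}, closeness of $L$ to $1$ means that there are
$\vep_0>0$, $\ga\in(0,1)$ and $c>0$ such that
$c_\ga<\log q+\vep_0/4$,
\begin{equation}\label{eq.expansion}
\si^{-(1-\ga)}L^\ga<e^{-2c},
\end{equation}
and $\sup\phi-\inf\phi<h(f)-\log q-\vep_0-m\log L$. (Values $L<1$ are
also allowed in \cite{VV}. In that case replace $L$ by $1$ and
decrease $c$.) Of these numerical conditions we use only
\eqref{eq.expansion} and the consequence
\begin{equation}\label{eq.gap}
c_\ga+m\log L+\sup\phi<h(f)+\inf\phi .
\end{equation}

We write $S_n\phi=\sum_{j<n}\phi\circ f^j$. The \emph{transfer
operator} $\cL$ and its iterates are given by
\[
\cL^n u(x)=\sum_{y\in f^{-n}(x)}e^{S_n\phi(y)}u(y).
\]
An \emph{equilibrium state} is an invariant probability $\mu$ for
which $h_\mu(f)+\int\phi\,d\mu$ equals the topological pressure
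$\Ptop(f,\phi)$.

\subsection{An example}

No transitivity is assumed above. The next example shows what a proof
has to allow for in that generality.

\begin{example}\label{ex.jordan}
Let $f$ be the shift on the set $M$ of sequences in $\{1,2,3,4\}^\N$
in which $3$ and $4$ are never followed by $1$ or $2$, and let
$\phi=-\log2$. The hypotheses hold with $\cA=\emptyset$, $q=L=1$ and
$h(f)=\log2$. The pressure is zero, and the ergodic equilibrium states
are the uniform Bernoulli measures on $\{1,2\}^\N$ and on
$Y=\{3,4\}^\N$. We have
\[
\cL1_Y=1_Y\qquad\text{and}\qquad\cL1=1+1_Y ,
\]
so the iterates $\cL^n1=1+n1_Y$ are unbounded. Moreover, no
probability with $\cL^*\nu=\lambda\nu$ gives weight to $Y$: otherwise
the first identity would give $\lambda=1$, and then the second would
give $\nu(Y)=0$. Thus one of the equilibrium states is singular with
respect to every eigenmeasure of $\cL^*$.
\end{example}

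\subsection{Existence and uniqueness of equilibrium states}

Following \cite{VV}, we call $f$ \emph{topologically mixing} if every
non-empty open set is mapped onto $M$ by some iterate. An invariant
probability is \emph{exact} if every set in $\bigcap_n f^{-n}\cB$ has
measure $0$ or $1$, where $\cB$ is the Borel $\si$-algebra.

\begin{maintheorem}[Varandas, Viana]\label{thm.A}
Assume (H1), (H2) and (P). Then $f$ has at least one and only finitely
many ergodic equilibrium states for $\phi$, and every equilibrium
state is a convex combination of them. If $f$ is topologically mixing,
there is exactly one equilibrium state and it is exact.
\end{maintheorem}

The remaining notions are needed only for a complement, with the
exception of the \emph{dynamical ball} $B(x,n,\de)$, which is the set
of $y$ such that $d(f^j(x),f^j(y))\le\de$ for $0\le j\le n$. Write
$P=\Ptop(f,\phi)$. A probability $\nu$ is \emph{conformal} if
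$\nu(f(E))=\int_Ee^{P-\phi}\,d\nu$ for every Borel set $E$ on which
$f$ is injective. It is \emph{expanding} if almost every $x$ has
infinitely many \emph{hyperbolic times}, that is, integers $n$ with
$\prod_{i=n-j}^{n-1}L(f^i(x))<e^{-cj}$ for $1\le j\le n$. It is a
\emph{non-lacunary Gibbs measure} if there are $K,\de>0$ and, for
almost every $x$, an increasing sequence $(n_k)$ with
$n_{k+1}/n_k\to1$ such that
\[
K^{-1}\le\frac{\nu(B(x,n_k,\de))}{\exp(S_{n_k}\phi(y)-n_kP)}\le K
\qquad\text{for all $k$ and all }y\in B(x,n_k,\de).
\]

\begin{maintheorem}[Varandas, Viana]\label{thm.B}
Assume in addition that $f$ is topologically mixing. Then the
equilibrium state $\mu$ has a positive H\"older density with respect
to a conformal measure $\nu$. Both are expanding non-lacunary Gibbs
measures, and $\nu$-almost every point is generic for $\mu$.
\end{maintheorem}

This is the mixing case of \cite[Theorem~B]{VV}. The reference measure
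constructed there is an eigenmeasure of $\cL^*$, so
Example~\ref{ex.jordan} shows that some assumption of this kind is
needed for absolute continuity with respect to it.

\section{Preliminary results}\label{s.prelim}

\subsection{Inverse branches}

Let $\ell=L$ on $\cA$ and $\ell=\si^{-1}$ outside $\cA$, and put
$\ell_n=\prod_{j<n}\ell\circ f^j$.

\begin{lemma}\label{l.branches}
There is $\de>0$ with the following properties.
\begin{enumerate}
\item If $d(y,y')\le2\de$ then $d(y,y')\le\ell(y)\,d(f(y),f(y'))$. In
particular, distinct preimages of a point are more than $2\de$ apart.
\item If $d(x,x')\le\de$ then there is a bijection $y\mapsto y'$ from
$f^{-1}(x)$ to $f^{-1}(x')$ with $d(y,y')\le\ell(y)\,d(x,x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $M$ and $M\setminus\cA$ are compact, there is $\rho>0$ such that
each ball $B(y,2\rho)$ lies in some $U_x$, with $x\notin\cA$ if
$y\notin\cA$. So (1) holds with $\rho$ in place of $\de$. There is
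$0<\de\le\rho$ such that $B(f(y),\de)\subset f(B(y,\rho))$ for all
$y$. Otherwise we could find $y_k\to y$ and $x_k\to f(y)$ with
$x_k\notin f(B(y_k,\rho))$, although for large $k$ this set contains
the neighborhood $f(B(y,\rho/2))$ of $f(y)$. Now, if $d(x,x')\le\de$,
each preimage of either point is within $\rho$ of exactly one preimage
of the other. This gives (2).
\end{proof}

We fix this $\de$. If $d(x,x')\le\de L^{-n}$, then $n$ applications of
(2) give a bijection $y\mapsto y'$ from $f^{-n}(x)$ to $f^{-n}(x')$
such that, for $0\le j\le n$,
\begin{equation}\label{eq.pairing}
d(y,y')\le\ell_n(y)\,d(x,x')
\quad\text{and}\quad
d(f^j(y),f^j(y'))\le L^n d(x,x').
\end{equation}

\subsection{Combinatorics of orbits}

Let $B(n)$ be the set of points $y$ such that $f^j(y)\in\cA$ for more
than $\ga n$ values of $j\in\{0,\dots,n-1\}$. Then, for every $x$,
\begin{equation}\label{eq.count}
\#\big(f^{-n}(x)\cap B(n)\big)\le\#I(\ga,n),
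\qquad\text{and}\qquad
\ell_n\le e^{-2cn}\ \text{ outside }B(n).
\end{equation}
Indeed, assign to $y\in f^{-n}(x)$ the word whose $j$th letter is the
least $i$ with $f^j(y)\in P_i$. By (H2) this word determines $y$, and
it lies in $I(\ga,n)$ if $y\in B(n)$. The second assertion follows
from \eqref{eq.expansion}.

\subsection{Pressure and entropy}

Each set $f^{-n}(x)$ is $(n,\de)$-separated: apply
Lemma~\ref{l.branches}(1) at the last time two orbits differ. So the
definitions of $h(f)$ and of the pressure give
\begin{equation}\label{eq.pressure}
h(f)+\inf\phi\le\limsup_{n\to\infty}\frac1n\log\sup_M\cL^n1
\le\Ptop(f,\phi).
\end{equation}

We shall use the following standard facts, valid for every continuous
map of a compact metric space (see \cite{Wa82}). The pressure is the
supremum of $h_\mu(f)+\int\phi\,d\mu$ over invariant probabilities,
and also over ergodic ones. The entropy of an invariant probability is
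the average of the entropies of its ergodic components. If the atoms
of a finite partition $\xi$ have $\mu$-null boundaries, then
$\eta\mapsto h_\eta(f,\xi)$ is upper semicontinuous at $\mu$.

We also use Katok's formula \cite[Theorem~1.1]{Ka80}, for which
invertibility is not required. If $\mu$ is ergodic and $R(n,\vep)$ is
the least number of dynamical balls $B(y,n,\vep)$ whose union has
measure at least $1/2$, then
\begin{equation}\label{eq.katok}
h_\mu(f)=\lim_{\vep\to0}\liminf_{n\to\infty}\frac1n\log R(n,\vep).
\end{equation}

\section{Entropy estimates}\label{s.entropy}

The goal of this section is the next result, in which $\phi$ need only
be continuous.

\begin{proposition}\label{p.existence}
The pressure is finite and ergodic equilibrium states exist. Each of
them satisfies $\mu(\cA)\le\ga$ and
\begin{equation}\label{eq.DV}
\int\log\frac{\cL u}{u}\,d\mu\ge\Ptop(f,\phi)
\end{equation}
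for every positive Borel function $u$ bounded away from zero and
infinity.
\end{proposition}

We distinguish ergodic measures by the weight they give to $\cA$.

\begin{lemma}\label{l.bad}
If $\mu$ is ergodic and $\mu(\cA)>\ga$, then
$h_\mu(f)\le c_\ga+m\log L$.
\end{lemma}

\begin{proof}
Choose a compact set $A_0\subset\cA$ with $\mu(A_0)>\ga$, and let
$\vep\le\de$ be so small that $B(y,\vep)\subset\cA$ for all
$y\in A_0$. Let $Y_n$ be the set of points that visit $A_0$ more than
$\ga n$ times before time $n$. By the ergodic theorem, $\mu(Y_n)>1/2$
for large $n$.

If $y\in Y_n$ and $f^n(y)\in B(z,\vep L^{-n})$, then
\eqref{eq.pairing} provides $y'\in f^{-n}(z)$ with
$y\in B(y',n,\vep)$, and $y'\in B(n)$ by the choice of $\vep$. For a
given $z$ there are at most $\#I(\ga,n)$ such points $y'$, by
\eqref{eq.count}. Hence
$R(n,\vep)\le\kappa(\vep L^{-n})\,\#I(\ga,n)$ for large $n$, and the
lemma follows from \eqref{eq.dim} and \eqref{eq.katok}.
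\end{proof}

\begin{lemma}\label{l.good}
If $\mu$ is ergodic and $\mu(\cA)\le\ga$, then
$h_\mu(f)=h_\mu(f,\xi)$ for every finite Borel partition $\xi$ of
diameter at most $\de$. Moreover, for $u$ as in
Proposition~\ref{p.existence},
\[
h_\mu(f)+\int\phi\,d\mu\le\int\log\frac{\cL u}{u}\,d\mu .
\]
\end{lemma}

\begin{proof}
By \eqref{eq.expansion} we have $\int\log\ell\,d\mu<-2c$, so
$\ell_n\to0$ almost everywhere. By Lemma~\ref{l.branches}(1), the atom
of $\bigvee_{j=0}^nf^{-j}\xi$ containing $y$ lies in
$B(y,\ell_n(y)\de)$. Thus $\bigvee_{j\ge0}f^{-j}\xi=\cB$ modulo null
sets, and so
\[
h_\mu(f)=h_\mu(f,\xi)=H_\mu(\xi\mid f^{-1}\cB).
\]
Disintegrate $\mu=\int\mu_x\,d\mu(x)$, where $\mu_x$ is a probability
on the finite set $f^{-1}(x)$. Since $\xi$ separates the points of
that set,
\[
h_\mu(f)+\int(\phi+\log u)\,d\mu
=\int\sum_{y\in f^{-1}(x)}\mu_x(y)
 \log\frac{e^{\phi(y)}u(y)}{\mu_x(y)}\,d\mu(x).
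\]
By concavity of the logarithm, the sum is at most $\log\cL u(x)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.existence}]
By Lemma~\ref{l.bad}, \eqref{eq.gap} and \eqref{eq.pressure}, every
ergodic $\mu$ with $\mu(\cA)>\ga$ satisfies
\[
h_\mu(f)+\int\phi\,d\mu\le c_\ga+m\log L+\sup\phi<\Ptop(f,\phi).
\]
So ergodic equilibrium states have $\mu(\cA)\le\ga$, and
Lemma~\ref{l.good} gives \eqref{eq.DV}.

Take ergodic measures $\mu_k$ with
$h_{\mu_k}(f)+\int\phi\,d\mu_k\to\Ptop(f,\phi)$. By the same estimate,
we may assume that $\mu_k(\cA)\le\ga$ for all $k$. We may also assume
that $\mu_k$ converges weakly to some $\mu$. Let $\xi$ be a finite
partition of diameter at most $\de$ with $\mu$-null boundaries. By
Lemma~\ref{l.good} and semicontinuity,
\[
\Ptop(f,\phi)=\lim_k\Big(h_{\mu_k}(f,\xi)+\int\phi\,d\mu_k\Big)
\le h_\mu(f,\xi)+\int\phi\,d\mu<\infty .
\]
Hence $\mu$ is an equilibrium state. Finally, almost every ergodic
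component of an equilibrium state is again one, since entropy and
integral are both averages over the components.
\end{proof}

\begin{remark}\label{r.hausdorff}
The dimension is used only in Lemma~\ref{l.bad}, and that lemma also
holds if $M$ merely has Hausdorff dimension at most $m$. To see this,
we may assume $L>1$, since $L$ can be increased by an arbitrarily
small amount. Let $T$ be the left shift on the space of backward
orbits $(y_0,y_1,\dots)$, with the metric $\sup_j2^{-j}d(y_j,y_j')$.
The lift of $\mu$ is ergodic for $T$ and has entropy $h_\mu(f)$. It
gives full weight to $\bigcup_pZ_p$, where $Z_p$ consists of the
backward orbits with $y_n\in Y_n$ for all $n\ge p$. Take $k$ with
$2^{-k}\diam M\le\vep$. By the proof of the lemma, for large $n$ the
orbits in $Z_p$ with $y_0\in B(z,\vep L^{-n})$ are covered by
$\#I(\ga,n)$ dynamical balls of $T$ of radius $\vep$ and length $n-k$.
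Let $a>c_\ga$, $b>m$ and $s=a+b\log L$. We can cover $M$ by balls
$B(z_i,\vep L^{-n_i})$ with $\sum_iL^{-bn_i}$ arbitrarily small. Then
all $n_i$ are large and $\sum_i\#I(\ga,n_i)e^{-s(n_i-k)}$ is
arbitrarily small. So $Z_p$ has entropy at most $s$ in the sense of
Bowen~\cite{Bo73}. By \cite[Proposition~2 and Theorem~1]{Bo73}, that
entropy is stable under countable unions, and on a set of full measure
it is at least the metric entropy. Hence $h_\mu(f)\le s$.
\end{remark}

\section{Eigenfunctions of the transfer operator}\label{s.eigen}

Adding a constant to $\phi$ changes neither the hypotheses nor the
conclusions, so from now on we assume that
\[
\Ptop(f,\phi)=0 .
\]
Then $c_\ga+\sup\phi<0$, by \eqref{eq.gap} and \eqref{eq.pressure}.
Fix $\al\in(0,1]$ so small that $\phi$ is $\al$-H\"older and
\begin{equation}\label{eq.alpha}
c_\ga+\sup\phi+\al\log L<0 .
\end{equation}

Call $X\subset M$ \emph{backward invariant} if it is closed and
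$f^{-1}(X)\subset X$. Such a set has measure $0$ or $1$ for every
ergodic $\mu$, and in the second case we say that it \emph{carries}
$\mu$. The operator $\cL$ acts on functions defined only on $X$. If
$X$ carries an ergodic equilibrium state, then \eqref{eq.DV} applies
to these functions too, as one sees by extending them by $1$. We write
$\|u\|$ and $|u|_\al$ for the supremum norm and the $\al$-H\"older
constant of $u$ on $X$. An \emph{eigenfunction on $X$} is a function
$w\in C^\al(X)$ with
\[
\cL w=w,\qquad w\ge0,\qquad w\not\equiv0 .
\]
If such a function vanishes at a point, it vanishes at all preimages
of that point. Thus \emph{the zero set of an eigenfunction is backward
invariant}.

\subsection{A Lasota--Yorke inequality}

\begin{lemma}\label{l.LY}
There are $N\ge1$ and $C>0$ such that, for every backward invariant
set $X$, the operator $\cL$ preserves $C^\al(X)$ and
\begin{equation}\label{eq.LY}
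|\cL^Nu|_\al\le\tfrac12|u|_\al+C\|u\|
\qquad\text{for all }u\in C^\al(X).
\end{equation}
\end{lemma}

\begin{proof}
Separating the preimages in $B(n)$ from the others and using
\eqref{eq.count}, we get for every $x$
\[
\sum_{y\in f^{-n}(x)}e^{S_n\phi(y)}\ell_n(y)^\al
\le\theta_n:=\#I(\ga,n)\,e^{n\sup\phi}L^{\al n}
 +e^{-2c\al n}\sup_M\cL^n1 .
\]
The first term of $\theta_n$ tends to zero by \eqref{eq.alpha}, and
the second by \eqref{eq.pressure}. If $x,x'\in X$ and
$d(x,x')\le\de L^{-n}$, pair their preimages as in \eqref{eq.pairing}.
All of them lie in $X$, and so
\begin{align*}
|\cL^nu(x)-\cL^nu(x')|
&\le\sum_ye^{S_n\phi(y)}|u(y)-u(y')|
 +\|u\|\sum_y\big|e^{S_n\phi(y)}-e^{S_n\phi(y')}\big|\\
&\le\big(\theta_n|u|_\al+C_n\|u\|\big)\,d(x,x')^\al .
\end{align*}
Here $C_n$ does not depend on $X$ or $u$, because the number of terms
is bounded, $\phi$ is $\al$-H\"older on $M$, and the orbits of $y$ and
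$y'$ stay within $L^nd(x,x')$ up to time $n$. If $d(x,x')>\de L^{-n}$,
the final bound still holds after enlarging $C_n$, since the left side
is at most $2\|u\|\sup_M\cL^n1$. Now choose $N$ with
$\theta_N\le1/2$.
\end{proof}

We record two consequences for $u\in C^\al(X)$. The first is obtained
by iterating \eqref{eq.LY}, starting from each of
$u,\cL u,\dots,\cL^{N-1}u$:
\begin{gather}
\sup_n\|\cL^nu\|<\infty\quad\Longrightarrow\quad
 \sup_n|\cL^nu|_\al<\infty, \label{eq.equi}\\
\cL u=u\quad\Longrightarrow\quad|u|_\al\le2C\|u\|. \label{eq.fixed}
\end{gather}

\subsection{Eigenfunctions and equilibrium states}

As Example~\ref{ex.jordan} shows, the functions $\cL^n1$ may be
unbounded. For this reason we construct eigenfunctions from the
resolvent.

\begin{lemma}\label{l.eigen}
If a backward invariant set $X$ carries an ergodic equilibrium state,
then there is an eigenfunction on $X$.
\end{lemma}

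\begin{proof}
For $0<t<1$ the series $u_t=\sum_{n\ge0}t^n\cL^n1$ converges uniformly
on $X$, by \eqref{eq.pressure}. We have $u_t\ge1$ and
\[
t\cL u_t=u_t-1\le\big(1-\|u_t\|^{-1}\big)u_t .
\]
So \eqref{eq.DV} gives $t\le1-\|u_t\|^{-1}$, and hence
$\|u_t\|\to\infty$ as $t\to1$.

Let $D=\sum_{n<N}|\cL^n1|_\al$. The partial sums
$s_k=\sum_{n<kN}t^n\cL^n1$ satisfy $s_{k+1}=s_1+t^N\cL^Ns_k$, so
$|s_{k+1}|_\al\le D+\frac12|s_k|_\al+C\|u_t\|$ by \eqref{eq.LY}.
Therefore $|u_t|_\al\le2D+2C\|u_t\|$. By Arzel\`a--Ascoli, the
functions $u_t/\|u_t\|$ have a uniform accumulation point
$w\in C^\al(X)$ as $t\to1$. It satisfies $w\ge0$, $\|w\|=1$ and
$\cL w=w$.
\end{proof}

An eigenfunction gives equality in \eqref{eq.DV}. The next lemma says
that the first variation vanishes there.

\begin{lemma}\label{l.stationary}
Let $w$ be an eigenfunction on a backward invariant set $X$, and let
$\mu$ be an ergodic equilibrium state with $\mu(\{w>0\})=1$. Then
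\begin{equation}\label{eq.stationary}
\int\frac{\cL^n(w\psi)}{w}\,d\mu=\int\psi\,d\mu
\end{equation}
for every bounded Borel function $\psi$ on $X$ and every $n\ge0$.
\end{lemma}

\begin{proof}
Let $v$ be a Borel function on $X$ with $|v|\le w$, so that also
$|\cL v|\le w$. For $|s|\le1/2$ and $\vep>0$, apply \eqref{eq.DV} to
$u=w+sv+\vep$. Since $u\ge w/2+\vep$ and
$\cL u\le3w/2+\vep\|\cL1\|$, the quotient $\cL u/u$ is at most
$\max\{3,\|\cL1\|\}$. So we may let $\vep\to0$ by Fatou's lemma, and
we get
\[
\int\log\frac{1+s\,\cL v/w}{1+s\,v/w}\,d\mu\ge0 .
\]
The left side vanishes at $s=0$, hence so does its derivative. That
is, $\int\cL v/w\,d\mu=\int v/w\,d\mu$. We may assume $|\psi|\le1$,
and then it suffices to take $v=\cL^j(w\psi)$ for $0\le j<n$.
\end{proof}

\section{Proof of Theorems~\ref{thm.A} and~\ref{thm.B}}\label{s.proofs}

Existence was established in Proposition~\ref{p.existence}. The first
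two subsections prove the rest of Theorem~\ref{thm.A}, and the third
proves Theorem~\ref{thm.B}.

\subsection{Finitude of ergodic equilibrium states}

Let $r=(2C)^{-1/\al}$, where $C$ is the constant in Lemma~\ref{l.LY}.

\begin{proposition}\label{p.packing}
If a backward invariant set $X$ carries $k$ distinct ergodic
equilibrium states $\mu_1,\dots,\mu_k$, then it contains $k$ points at
mutual distances at least $r$.
\end{proposition}

\begin{proof}
The case $k=1$ is trivial, so let $k\ge2$. We claim that there is an
eigenfunction $v$ on $X$ whose zero set carries at least $k-1$ of the
measures. Granting this, the zero set is backward invariant, so by
induction it contains $k-1$ points at mutual distances at least $r$.
By \eqref{eq.fixed}, a point where $v$ attains its maximum is at
distance at least $r$ from every zero of $v$. This is the $k$th point.

To prove the claim, take an eigenfunction $w$ on $X$, by
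Lemma~\ref{l.eigen}. If its zero set carries all the $\mu_i$, we are
done. Otherwise we may assume $\mu_1(\{w>0\})=1$. Distinct ergodic
measures are mutually singular. Approximating an indicator function in
$L^1(\mu_1+\dots+\mu_k)$, we thus find Lipschitz functions
$\psi_j:X\to[0,1]$ with
\[
\int\psi_j\,d\mu_1\to1\qquad\text{and}\qquad
\int\psi_j\,d\mu_i\to0\quad\text{for }i\ge2 .
\]
We have $0\le\cL^n(w\psi_j)\le w$ for all $n$. By \eqref{eq.equi}, the
averages $\frac1n\sum_{p<n}\cL^p(w\psi_j)$ have a uniform accumulation
point $v_j\in C^\al(X)$, and it satisfies $\cL v_j=v_j$ and
$0\le v_j\le w$. By \eqref{eq.fixed}, the $v_j$ have in turn a uniform
accumulation point $v\in C^\al(X)$, with $\cL v=v$ and $0\le v\le w$.
By \eqref{eq.stationary} and dominated convergence,
\[
\int\frac vw\,d\mu_i=\lim_j\int\psi_j\,d\mu_i
\qquad\text{whenever }\mu_i(\{w>0\})=1 .
\]
For $i=1$ this shows that $v\not\equiv0$. For $i\ge2$ we get $v=0$ at
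$\mu_i$-almost every point, either from this identity or, if
$\mu_i(\{w>0\})=0$, from $v\le w$.
\end{proof}

Taking $X=M$ and using compactness, we conclude that there are
finitely many ergodic equilibrium states. By ergodic decomposition,
every equilibrium state is a convex combination of them.

\subsection{Uniqueness and exactness}

From now on $f$ is topologically mixing. Since $M$ is compact and $f$
is onto, for each $\rho>0$ there is $k(\rho)$ such that $f^{k(\rho)}$
maps every ball of radius $\rho$ onto $M$.

Let $w$ be an eigenfunction on $M$. Some iterate $f^n$ maps $\{w>0\}$
onto $M$, so $w=\cL^nw$ is positive everywhere. Put
$Q\psi=\cL(w\psi)/w$. Then $Q^n\psi(x)$ is an average of the values of
$\psi$ on $f^{-n}(x)$, with weights
\[
e^{S_n\phi(y)}\frac{w(y)}{w(x)}\ \ge\
p_n:=e^{n\inf\phi}\,\frac{\min w}{\max w}>0 .
\]
Let $\psi\in C^\al(M)$. The numbers $a_n=\min Q^n\psi$ increase to a
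limit $a$, and the numbers $\max Q^n\psi$ decrease to a limit
$b\ge a$. Suppose $b>a$. By \eqref{eq.equi} the functions $Q^n\psi$
are equicontinuous, so there is $\rho>0$ such that each of them is at
least $(a+b)/2$ on some ball of radius $\rho$. With $k=k(\rho)$, every
point has an $f^k$-preimage in that ball. Hence
$a_{n+k}\ge a_n+p_k(b-a)/2$ for all $n$, which is impossible. So
$Q^n\psi$ converges uniformly to the constant $a$.

By \eqref{eq.stationary}, every ergodic equilibrium state $\mu$
satisfies $\int\psi\,d\mu=\lim_n\int Q^n\psi\,d\mu=a$. Since
$C^\al(M)$ is dense in $C(M)$, there is only one such $\mu$, and hence
only one equilibrium state.

Now suppose that $E=f^{-n}(E_n)$ with $E_n\in\cB$ for every $n$. Then
$\mu(E_n)=\mu(E)$ and $Q^n(1_E\psi)=1_{E_n}Q^n\psi$. Using
\eqref{eq.stationary} again,
\[
\int_E\psi\,d\mu=\int_{E_n}Q^n\psi\,d\mu\ \longrightarrow\
\mu(E)\int\psi\,d\mu\qquad\text{for all }\psi\in C^\al(M).
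\]
Thus $1_E=\mu(E)$ almost everywhere, and $\mu(E)$ is $0$ or $1$. So
$\mu$ is exact, and Theorem~\ref{thm.A} is proved. \qed

\subsection{Gibbs property}

Scale $w$ so that $\nu=w^{-1}\mu$ is a probability. By
\eqref{eq.stationary}, $\int\cL^nv\,d\nu=\int v\,d\nu$ for all bounded
Borel functions $v$. If $f^n$ is injective on a Borel set $E$, the
choice $v=1_Ee^{-S_n\phi}$ gives
\begin{equation}\label{eq.conformal}
\nu(f^n(E))=\int_Ee^{-S_n\phi}\,d\nu ,
\end{equation}
so $\nu$ is conformal. The choice $v=1_{B(z,\de)}$, $n=k(\de)$ gives
$\nu(B(z,\de))\ge e^{k(\de)\inf\phi}$ for every $z$. Since $\mu$ is
ergodic and equivalent to $\nu$, its generic points have full
$\nu$-measure.

Recall that $\mu(\cA)\le\ga$, so that $\int\log\ell\,d\mu<-2c$. Hence,
for almost every $x$, the numbers $g_n=\log\ell_n(x)+cn$, $n\ge0$, are
such that $g_n/n$ has a finite negative limit. Let $n_1<n_2<\cdots$ be
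the times $n\ge1$ at which $g_n$ is smaller than all earlier terms.
There are infinitely many, and $g_{n_{k+1}-1}\ge g_{n_k}$ implies
$n_{k+1}/n_k\to1$. For $n=n_k$ we have
\[
\ell_j(f^{n-j}(x))<e^{-cj}\qquad\text{for }1\le j\le n .
\]
As $L(\cdot)\le\ell$, these are hyperbolic times, so $\mu$ and $\nu$
are expanding.

Fix such an $n$. By Lemma~\ref{l.branches}(1), $f^n$ is injective on
$B(x,n,\de)$, and every $y$ in this set satisfies
$d(f^{n-j}(x),f^{n-j}(y))\le e^{-cj}\de$ for $0\le j\le n$.
Consequently,
\[
|S_n\phi(y)-S_n\phi(x)|\le|\phi|_\al\,\de^\al\sum_{j\ge1}e^{-c\al j}.
\]
Applying Lemma~\ref{l.branches}(2) successively at
$f^n(x),\dots,f(x)$, we see that $f^n$ maps $B(x,n,\de)$ onto
$B(f^n(x),\de)$, whose measure lies between $e^{k(\de)\inf\phi}$ and
$1$. Now \eqref{eq.conformal}, with $E=B(x,n,\de)$, gives the Gibbs
estimate for $\nu$. It also holds for $\mu=w\nu$, because $w$ is
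bounded away from zero and infinity. This proves
Theorem~\ref{thm.B}. \qed

\end{document}
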